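\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\veps}{\varepsilon}
\newcommand{\gm}{\gamma}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bn}{{\bf n}}
\newcommand{\br}{{\bf r}}
\newcommand{\bc}{{\bf c}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\sZ}{{\mathsf Z}}
\newcommand{\sd}{{\mathsf d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Pattern selection in the Schnakenberg equations: A sharp criterion for stable onset under normal and anomalous diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

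\begin{document}
\maketitle

\begin{abstract}
Pattern selection in the classical and fractional Schnakenberg equations is studied on the whole plane, for arbitrary diffusion powers $\gm_1,\gm_2\in(0,2]$ and with no assumption on the shape of the pattern. We prove that uniformly linearly stable patterns can grow out of the homogeneous state at no more than one point of the Turing threshold. This point is explicit. It occurs for suitable diffusion coefficients if and only if $\gm_1/\gm_2>3/4$, and near it we find sharp stability conditions for stripes and hexagons. Near any other Turing point, every small bounded pattern amplifies some perturbation by a stretched exponential factor, whether it is periodic, quasiperiodic, localized or disordered. Periodic patterns there are spectrally unstable, uniformly for periods up to a stretched exponential length.
\end{abstract}

\section{Introduction}

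Reaction-diffusion systems explain how spatial order arises in chemical and biological media. If the particles perform L\'evy flights, the Laplacian is replaced by a fractional Laplacian, and different species may have different diffusion powers. Linear theory tells us when the homogeneous state of such a system loses stability. It is much harder to decide which patterns can take its place.

In this paper, we address this question for the Schnakenberg equations \cite{Schn} on the plane,
\begin{equation}\label{SNG}
\begin{aligned}
\partial_t u&=-\kappa_1(-\Delta)^{\gm_1/2}u+A-u+u^2v,\\
\partial_t v&=-\kappa_2(-\Delta)^{\gm_2/2}v+B-u^2v,
\end{aligned}
\qquad \bx\in\mathbb R^2 .
\end{equation}
Here $A,B,\kappa_1,\kappa_2>0$ and $\gm_1,\gm_2\in(0,2]$, and $(-\Delta)^{\gm_i/2}$ is the Fourier multiplier with symbol $|\bk|^{\gm_i}$. We write $a=B-A$, $b=B+A$ and $\sigma=\gm_1/\gm_2$.

Khudhair, Zhang and Fukawa \cite{KZF} computed the Turing space of \eqref{SNG}. For $\gm_1=\gm_2$ they predicted the regimes of spots, stripes and mixed patterns from formal three-mode amplitude equations, and they explored unequal powers numerically. Weakly nonlinear expansions with unequal powers are available for the Brusselator \cite{GMV} and for a one-dimensional FitzHugh--Nagumo system \cite{RGSS}. For normal diffusion, quadratic gradient terms are known to change the stability regions in formal amplitude equations \cite{PP}. Rigorous results on the stability of stripes in local equations can be found in \cite{Mielke,SZJV,YRS}.

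It is also classical that a quadratic resonance makes small patterns on a fixed hexagonal lattice unstable \cite{Sat,IG}; superlattices are treated in \cite{DSS}. These results use a reduction to finitely many modes, whose range of validity shrinks as the period grows. They leave open whether a small stable pattern could have a long period, or no period at all.

In this work, we determine all parameters at which uniformly stable patterns of any shape emerge with small amplitude. The only candidate is
\begin{equation}\label{star}
b_*^2=\frac{\kappa_2}{3\,[\kappa_1(4\sigma-1)]^{1/\sigma}},\qquad
a_*=\frac{4\sigma+3}{3(4\sigma-1)}\,b_*,
\end{equation}
and it is realized exactly when $\sigma>3/4$ and $a_*<b_*^3$ (Theorem \ref{T3}). The main step is an instability theorem for all small bounded steady states (Theorem \ref{T2}). To our knowledge it is new even for normal diffusion. Near \eqref{star}, we obtain stability conditions for stripes and hexagons against all square integrable perturbations (Theorem \ref{T1}). They confirm the three-mode condition for hexagons and correct the one for stripes at leading order.

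Sect.~\ref{s2} contains the linear analysis and our notion of stability. Sect.~\ref{s3} treats stripes and hexagons near \eqref{star}, and Sect.~\ref{s4} treats arbitrary patterns near all other Turing points. The two are combined in Sect.~\ref{s5}, and conclusions are drawn in Sect.~\ref{s6}.

\section{Linear stability analysis}\label{s2}

We fix $\kappa_i$ and $\gm_i$, and let $\gm=\min\{\gm_1,\gm_2\}$. We call $(a,b)$ \emph{admissible} if $b>0$ and $-b<a<\min\{b,b^3\}$. This means that $A,B>0$ and that the unique homogeneous state is linearly stable without diffusion. Put $\alpha=a/b$, $\beta=(1+\alpha)/2$, $u=b(1+U_1)$ and $v=(\beta+U_2)/b$. With $D=(-\Delta)^{1/2}$, the system becomes
\begin{equation}\label{sys}
\partial_tU=M(D)U+\bc\,g(U),\qquad g(U)=g_2(U)+U_1^2U_2,\qquad g_2(U)=\beta U_1^2+2U_1U_2,
\end{equation}
where
\[
\bc=\begin{pmatrix}1\\-b^2\end{pmatrix},\quad
M(k)=\begin{pmatrix}\alpha-p&1\\-b^2(1+\alpha)&-b^2(1+q)\end{pmatrix},\quad
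p=\kappa_1k^{\gm_1},\quad q=\frac{\kappa_2k^{\gm_2}}{b^2}.
\]
The trace of $M$ is negative, $\det M(0)=b^2$, and for $k>0$
\[
\det M=b^2q\,(h-\alpha),\qquad h=p+w,\qquad w=\frac{1+p}{q}.
\]
As a function of $\log k$, $h$ is a positive combination of exponentials and tends to infinity at both ends. It therefore has a unique, nondegenerate minimum $\alpha_{\rm cr}=a_{\rm cr}/b$. The minimum is attained at the wave number $k_{\rm cr}$ at which
\begin{equation}\label{crit}
\sigma p(1+q)=1+p .
\end{equation}
This is the threshold found in \cite{KZF}. A \emph{Turing point} is an admissible pair with $a=a_{\rm cr}(b)$.

Near a Turing point and for $k$ near $k_{\rm cr}$, the matrix $M(k)$ has a simple real eigenvalue $\omega(k)$ close to zero. Its eigenvector is $\br=(1,r_2)^T$ with $r_2=\omega+p-\alpha$. Let $\br^*$ be the left eigenvector with $\br^*\cdot\br=1$, and let $\zeta=\br^*\cdot\bc$. At the threshold we have $r_2=-w$, the vector $\br^*$ is parallel to $(b^2(1+q),1)^T$, and $\zeta=b^2q/|\tr M|>0$. Nearby,
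\begin{equation}\label{omega}
\omega(k)=(\zeta+o(1))\,(\alpha-h(k)).
\end{equation}

The strength of the quadratic resonance at the threshold is
\begin{equation}\label{xi}
\xi(b)=g_2(\br)=\frac{1+p+w}{2}-2w=\frac w2\,(q-3).
\end{equation}
By \eqref{crit}, the critical value of $q$ decreases with that of $p$, and so $b^2=\kappa_2(p/\kappa_1)^{1/\sigma}/q$ increases with it. Both derivatives are nonzero. Hence $\xi$ has at most one zero, at which $\xi'(b)<0$. This zero exists when $\sigma>1/4$, and there
\begin{equation}\label{deg}
q=3,\qquad p=\frac1{4\sigma-1},\qquad w=\frac{4\sigma p}{3},\qquad \alpha_{\rm cr}=\frac{4\sigma+3}{3(4\sigma-1)} .
\end{equation}
This is the point \eqref{star}. Since $\alpha_{\rm cr}<1$ is equivalent to $\sigma>3/4$, it is admissible if and only if
\begin{equation}\label{adm}
\sigma>\frac34\qquad\text{and}\qquad
\kappa_2>\frac{4\sigma+3}{4\sigma-1}\,[\kappa_1(4\sigma-1)]^{1/\sigma}.
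\end{equation}

Next, we specify the patterns under consideration. Write $M=J-G^{-1}$, where $J=M(0)+I$ and $G={\rm diag}\big((1+\kappa_ik^{\gm_i})^{-1}\big)$. The kernel of $G(D)$ is an average of stable densities with weight $e^{-t}$. It is thus integrable and $O(|\bx|^{-2-\gm})$ at infinity \cite{BG}. A \emph{pattern} is any nonzero real bounded steady state of \eqref{sys}, that is, a solution of
\begin{equation}\label{steady}
U=G(D)\big(JU+\bc\,g(U)\big).
\end{equation}
Its linearization $\cL=M(D)+\bc\,\nabla g(U)^T$ acts on $L^2(\mathbb R^2;\mathbb C^2)$ with domain $H^{\gm_1}\times H^{\gm_2}$. We measure the amplification of perturbations by
\[
\Amp(U)=\sup_{t\ge0}\|e^{t\cL}\|_{L^2\to L^2}\in[1,\infty].
\]
An admissible pair is a \emph{stable onset} if it is a limit of pairs $(a_n,b_n)$ that have patterns $U_n$ with $\|U_n\|_\infty\to0$ and $\sup_n\Amp(U_n)<\infty$. A periodic pattern is \emph{spectrally unstable} if $\cL$ has a Bloch eigenvalue with positive real part.

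\section{Weakly nonlinear analysis}\label{s3}

In this section, we assume \eqref{adm} and study stripes and hexagons near $(a_*,b_*)$. We follow the Bloch wave approach of \cite{Mielke} and keep the quadratic gradient terms, whose importance was pointed out in \cite{PP}. Lengths are rescaled so that $k_{\rm cr}=1$. The constants $p,w,\zeta$ and $h_2=h''(1)/2$ are evaluated at $(a_*,b_*)$. There $h=pk^{\gm_1}+\frac13k^{-\gm_2}+\frac p3k^{\gm_1-\gm_2}$, so \eqref{deg} gives
\begin{equation}\label{chi}
h_2=\frac{\gm_1\gm_2\,p\,(2\sigma+1)}3,\qquad
\chi:=\frac{\gm_1p}{\sqrt{h_2w}}=\frac{3}{\sqrt{8\sigma+4}}<1 .
\end{equation}
For fixed $\mu>0$ and $\nu\in\mathbb R$ and small $\veps>0$, we choose $(a,b)$ in the Turing space by
\begin{equation}\label{scal}
\alpha-\alpha_{\rm cr}(b)=\veps^2\mu,\qquad \xi(b)=\veps\sqrt w\,\nu .
\end{equation}
We call $d=\sqrt{h_2}\,(k-1)/\veps$ the \emph{offset} of a wave number $k$, and write $\ip d=(1+d^2)^{1/2}$. For $k,k'$ near $1$, the formulas of Sect.~\ref{s2} yield
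\begin{equation}\label{exp}
\begin{aligned}
\omega(k)&=\zeta\veps^2(\mu-d^2)+O(\veps^3\ip d^3),\\
\beta+r_2(k)+r_2(k')&=\veps\sqrt w\,(\nu+\chi d+\chi d')+O\big(\veps^2\ip d^2+\veps^2\ip{d'}^2\big).
\end{aligned}
\end{equation}

Let $k_0$ have a fixed offset $Q$, and let $X=\rho\sum_je^{i\bk_j\cdot\bx}$ with $\rho$ real. For stripes, the $\bk_j$ are $\pm(k_0,0)$ and $Q^2<\mu$. For hexagons, we take $Q=0$ and $\bk_j=(\cos\frac{j\pi}3,\sin\frac{j\pi}3)$, $j\in\mathbb Z_6$. Among absolutely convergent Fourier series with the symmetry of $X$, the critical space is one-dimensional. For $U=\veps w^{-1/2}\br(k_0)X$, we have
\[
g(U)=\veps^3w^{-1/2}\big[(\nu+2\chi Q)X^2-X^3\big]+O(\veps^4).
\]
Lyapunov--Schmidt reduction therefore gives $U=\veps w^{-1/2}\br(k_0)X+O(\veps^3)$ and a smooth scalar equation for $\rho\ne0$. At $\veps=0$, this equation reads
\begin{equation}\label{amp}
\mu=Q^2+3\rho^2\quad\text{(stripes)},\qquad\qquad \mu=15\rho^2-2\nu\rho\quad\text{(hexagons)}.
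\end{equation}
The roots are simple, so they yield patterns that depend smoothly on $\veps$. From now on $\rho$ denotes a root of \eqref{amp}. By \eqref{exp},
\begin{equation}\label{pot}
\nabla g(U)\cdot\br(k)=\veps^2\big[2(\nu+\chi Q+\chi d)X-3X^2\big]+O(\veps^3\ip d^2).
\end{equation}

Next, we reduce the stability problem to matrices. The operator $\cL$ is the direct integral of Bloch operators $\cL(\bl)$, which act on Fourier series over the wave vector lattice of $X$ shifted by $\bl$. Fix $\bl_0$. Let $\bk_j'$ be the points of the shifted lattice that lie on the unit circle when $(\veps,\bl)=(0,\bl_0)$, and let $d_j$ be their offsets for nearby $(\veps,\bl)$. We split the space into the span of the critical modes $\br(|\bk_j'|)e^{i\bk_j'\cdot\bx}$ and its $M(D)$-invariant complement. The corresponding blocks of $\cL(\bl)$ are denoted by $\cL_{cc},\cL_{cs},\cL_{sc},\cL_{ss}$.

Near $(0,\bl_0)$, the block $\cL_{ss}$ is uniformly exponentially stable and the other blocks are small. The implicit function theorem gives an invariant graph $Y$ over the critical modes, with
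\[
\cL_{ss}Y+\cL_{sc}=Y\cB,\qquad \cB=\cL_{cc}+\cL_{cs}Y .
\]
Thus $\cL(\bl)$ is uniformly similar to a block triangular operator. Its diagonal blocks are $\cB$ and the exponentially stable operator $\cL_{ss}-Y\cL_{cs}$. By \eqref{pot}, the $j$th columns of $\cL_{sc}$ and of $\cL_{cc}-{\rm diag}\,\omega(|\bk_j'|)$ are $O(\veps^2\ip{d_j})$. Hence so is the $j$th column of $Y$. Since $\cL_{cs}=O(\veps)$, we obtain
\begin{equation}\label{B}
\begin{aligned}
\cB_{ij}&=\zeta\veps^2\Big[\sB_{ij}+O\big((\veps+|\bl-\bl_0|)\ip{d_i}\ip{d_j}\big)\Big],\\
\sB_{ij}&=(\mu-d_j^2)\delta_{ij}+2(\nu+\chi Q+\chi d_j)\widehat X(\bk_i'-\bk_j')-3\widehat{X^2}(\bk_i'-\bk_j'),
\end{aligned}
\end{equation}
where hats denote Fourier coefficients. Consequently, $e^{t\cL(\bl)}$ is uniformly bounded near $(0,\bl_0)$ wherever
\begin{equation}\label{neg}
\re\ip{\sB\phi,\phi}\le-c\sum_j\ip{d_j}^2|\phi_j|^2
\end{equation}
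with a fixed $c>0$. Conversely, a positive eigenvalue of $\sB$ at fixed offsets gives spectral instability. By compactness, it suffices to examine each $\bl_0$ separately. (For stripes, large transverse wave numbers are uniformly damped.)

Near $\bl_0=0$, the translation modes prevent \eqref{neg}, and the fractional symbol of the zero lattice mode is not smooth in $\bl$. We regard the numbers $|\bl|^{\gm_1}$ and $|\bl|^{\gm_2}$ in that single mode as independent small parameters. Then $\cB$ is smooth in all its variables, and the estimates below are uniform in the two new parameters. They preserve the reflection symmetries. They also leave $\nabla U$ in the kernel at $\bl=0$, because $\nabla U$ has mean zero.

\subsection{Stripe patterns}

We take $\rho>0$ and show that stability is decided by the inequalities
\begin{equation}\label{stripe}
Q>0,\qquad 3\rho^2>2Q^2,\qquad (3-\chi^2)\rho^2-Q^2>2\rho\,|\nu+\chi Q| .
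\end{equation}
The shifted lattice lies on a line, so there are at most two critical modes. For a single mode, $\sB=Q^2-3\rho^2-d^2$, and \eqref{stripe} implies \eqref{neg}.

Suppose that there are two critical modes at distance one. With $\nu'=\nu+\chi Q$,
\[
\sB=\begin{pmatrix}Q^2-3\rho^2-d_1^2&2\rho(\nu'+\chi d_2)\\2\rho(\nu'+\chi d_1)&Q^2-3\rho^2-d_2^2\end{pmatrix}.
\]
For $0<\theta<1$, Young's inequality gives
\[
\re\ip{\sB\phi,\phi}\le-\theta\sum_jd_j^2|\phi_j|^2+\Big(Q^2-3\rho^2+\frac{\chi^2\rho^2}{1-\theta}+2\rho|\nu'|\Big)|\phi|^2 .
\]
Thus the third inequality in \eqref{stripe} implies \eqref{neg}. Conversely, $\bk_1'$ and $\bk_2'$ are linearly independent, so every pair of offsets is attained. At $d_1=d_2=\pm\chi\rho$, with the sign of $\nu'$, the matrix has the eigenvalue $Q^2-(3-\chi^2)\rho^2+2\rho|\nu'|$.

Two critical modes at distance two occur only for $\bl_0=0$. Write their offsets as $Q'\pm y$. The triangle inequality gives $Q'\ge Q$. With $n=3\rho^2$ and $e=Q'^2-Q^2$,
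\[
\sB=\begin{pmatrix}Q^2-n-(Q'+y)^2&-n\\-n&Q^2-n-(Q'-y)^2\end{pmatrix},\quad
\det\sB=2ne+(2n-4Q^2)y^2+(e-y^2)^2 .
\]
If $Q<0$, the determinant is negative for $y=0$ and small $Q'-Q>0$. If $n<2Q^2$, it is negative for $Q'=Q$ and small $y\ne0$. In both cases $\sB$ has a positive eigenvalue.

Now assume \eqref{stripe}, and set $l_1=\veps s_1$ and $l_2^2=\veps s_2$. Then $y$ is comparable to $s_1$, and $Q'-Q$ is comparable to $s_2\ge0$. The matrix $\sB$ is negative definite for $\bs\ne0$. Its diagonal entries are at most $-c\ip{d_j}^2$ and its other entries are constant. Hence \eqref{neg} holds outside any neighborhood of $\bs=0$.

Near $\bs=0$, the matrix $\cB/(\zeta\veps^2)$ is smooth in $(\veps,\bs)$ and has one eigenvalue close to $-2n$. The other eigenvalue vanishes at $\bs=0$ by translation invariance, and it is even in $s_1$ by reflection. At $\veps=0$, its leading terms are $-2Q(Q'-Q)-(1-2Q^2/n)y^2$. Its real part is therefore at most $-c(s_1^2+s_2)$ for small $\veps$ and $\bs$. Since the two eigenvalues are separated, $e^{t\cB}$ is uniformly bounded.

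\subsection{Hexagon patterns}

A unit circle through two points of the unit hexagonal lattice is centered at a lattice point. Hence there is at most one critical mode unless $\bl_0=0$ modulo the lattice. For a single mode, $\sB=-3\rho^2-2\nu\rho-d^2$, which satisfies \eqref{neg} if $\nu\rho>0$.

For $\bl_0=0$ there are six modes. Let $\sZ$ be the cyclic shift on $\mathbb C^6$, and put $\sC=\sZ+\sZ^{-1}$ and $\sd={\rm diag}(d_j)$. Then
\[
\sB=\sB_0-\sd^2+2\chi\rho\,\sC\sd,\qquad
\sB_0=\mu+2\nu\rho\,\sC-3\rho^2\big(6+2\sC+2\sZ^2+2\sZ^{-2}+\sZ^3\big).
\]
On the eigenspaces $\sZ=e^{in\pi/3}$, we find from \eqref{amp}
\[
\begin{array}{c|cccc}
n&0&\pm1&\pm2&3\\\hline
\sB_0&2\nu\rho-30\rho^2&0&6\rho^2-4\nu\rho&-6\nu\rho\\
\sC+\sZ^3&3&0&0&-3
\end{array}
\]
Thus hexagons are spectrally unstable if $\nu/\rho<3/2$. In the following, we assume $\nu/\rho>3/2$. Note also that $2\nu\rho<15\rho^2$, since $\mu>0$. With $\bl=\veps\bs$, the offsets are $d_j=\sqrt{h_2}\,\bs\cdot\bk_j+O(|\bl||\bs|)$.

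For large $|\bs|$, we use Young's inequality in the form
\begin{equation}\label{young}
\re\ip{\sB\phi,\phi}\le-(1-\chi^2)|\sd\phi|^2+\ip{(\sB_0+\rho^2\sC^2)\phi,\phi}.
\end{equation}
We have $|d_j|\ge c|\bs|$ except on at most one antipodal pair. On vectors supported on such a pair, the last form is at most $(2\rho^2-2\nu\rho)|\phi|^2$, which is negative. Hence \eqref{neg} holds for all sufficiently large $|\bs|$.

For bounded $\bs$, we may take $d_j=\sqrt{h_2}\,\bs\cdot\bk_j$ at the cost of an $O(\veps)$ error. Then $d_{j+3}=-d_j$, so $\re\ip{\sd\phi,\sZ^3\phi}=0$. Therefore \eqref{young} also holds with $\sC+\sZ^3$ in place of $\sC$. By the table, $\sB_0+\rho^2(\sC+\sZ^3)^2$ vanishes on the space $E$ with $n=\pm1$ and is negative definite on $E^\perp$. A nonzero vector in $E$ vanishes on at most one of the three antipodal pairs, so $|\sd\phi|\ge c|\bs||\phi|$ on $E$. It follows that
\begin{equation}\label{hexneg}
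\re\ip{\sB\phi,\phi}\le-c|\bs|^2|\phi|^2\qquad\text{for bounded }\bs .
\end{equation}
This proves \eqref{neg} outside any neighborhood of $\bs=0$.

Near $\bs=0$, the smooth matrix $\cB/(\zeta\veps^2)$ has four uniformly stable eigenvalues. The invariant subspace of the other two is a graph over $E$, on which it acts by a smooth $2\times2$ matrix $N(\veps,\bs)$. Translation invariance gives $N(\veps,0)=0$. The reflection $\bx\mapsto-\bx$ acts as $-I$ on $E$, so $N$ is even in $\bs$. At $\veps=0$ the graph has slope $O(|\bs|)$, and \eqref{hexneg} gives $N+N^*\le-c|\bs|^2$. This persists for small $\veps$, because $N(\veps,\bs)-N(0,\bs)=O(\veps|\bs|^2)$.

Collecting the results of this section, we have proved the following.

\begin{theorem}\label{T1}
Assume \eqref{adm} and \eqref{scal}. For all sufficiently small $\veps$, each root $\rho$ of \eqref{amp} gives a stripe or hexagon pattern with amplitude of order $\veps$.
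\begin{itemize}
\item[(i)] For stripes, $\Amp(U)$ is bounded uniformly in $\veps$ if \eqref{stripe} holds. They are spectrally unstable if one of the three inequalities is strictly reversed.
\item[(ii)] For hexagons, $\Amp(U)$ is bounded uniformly in $\veps$ if $\nu/\rho>3/2$, that is, if $\nu\rho>0$ and $\mu<16\nu^2/3$. They are spectrally unstable if $\nu/\rho<3/2$.
\end{itemize}
\end{theorem}

\section{Patterns of arbitrary shape}\label{s4}

In this section, we fix a Turing point with $\xi\ne0$. Let $(a,b)$ be close to it and let $U$ be any pattern. We set
\[
\veps=\|U\|_\infty,\qquad \delta=\veps+|a-a_{\rm cr}(b)|,
\]
and assume that $\delta$ is small. The constants $c,C>0$ and those hidden in $\lesssim$ depend only on the Turing point and on $\kappa_i,\gm_i$.

There is now a whole circle of critical modes, and no finite-dimensional reduction is available. Instead, we attach a length $L$ to the pattern. We show that on the time scale $L^2$, the operator $\cL$ is close to a self-adjoint operator with positive spectrum.

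Rescale lengths so that $\omega$ attains its maximum $\omega_0$ at $k=1$. By \eqref{omega}, $|\omega_0|$ is comparable to $|a-a_{\rm cr}|$. Fix $d_0\le1/20$ so small that $\omega_0-\omega(k)$ is comparable to $(k-1)^2$ for $|k-1|\le4d_0$. The symbols $\omega,\br,\br^*,\zeta$ are cut off smoothly outside this annulus. Let $\Theta(k)$ be smooth, equal to $1$ for $|k-1|\le d_0$ and to $0$ for $|k-1|\ge2d_0$. Define
\[
f=\Theta(D)\,\br^*(D)\cdot U,\qquad V=U-\br(D)f .
\]
Then \eqref{steady} gives
\begin{equation}\label{split}
\omega(D)f=-(\Theta\zeta)(D)\,g(U),\qquad V=T(D)\,g(U),\qquad T=(I-\Theta\,\br\,\br^{*T})(I-GJ)^{-1}G\bc .
\end{equation}
Indeed, the entries of $I-GJ=-GM$ lie in the Wiener algebra of constants plus Fourier transforms of integrable functions, and they depend continuously on the parameters. The determinant is bounded away from zero for $|k-1|\ge d_0/2$. The matrix $(I-\Theta\br\br^{*T})(I-GJ)^{-1}$ extends smoothly across the remaining annulus. By Wiener's lemma, it lies in the same algebra with uniformly bounded norm. Hence $T(D)$ is uniformly bounded on $L^\infty$, so $\|V\|_\infty\lesssim\veps^2$ and $\veps\lesssim\|f\|_\infty$.

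\subsection{Length scale of a pattern}

We use the uniform frequency decomposition known from modulation spaces \cite{Gro}. Fix $\vartheta\in C_c^\infty((-1,1)^2)$ with $\sum_{j\in\mathbb Z^2}\vartheta(\cdot-j)=1$. For large $L$ and bounded $F$, put
\[
F_j=\vartheta(-iL\nabla-j)F,\qquad [F](j)=\|F_j\|_\infty .
\]
If $[F]$ and $[F']$ are summable, then
\[
[FF'](j)\lesssim\sum_{|i|_\infty\le3}([F]*[F'])(j+i)
\]
uniformly in $L$. The bounded shifts $i$ do not affect the estimates below, and we omit them. Let
\[
\ell(j)=\big||j|-L\big|,\qquad m(j)=(1+\ell(j))^{-3/2}\,{\bf 1}_{\{\ell(j)\le L/4\}} .
\]
This weight satisfies
\begin{equation}\label{conv}
\|m\|_1\lesssim L,\qquad (m*m)(j)\lesssim1\ \text{ for }\ell(j)\le L/3,\qquad \|m*m*m\|_\infty\lesssim L^{7/4}.
\end{equation}

To see this, compare the sums with integrals of the same radial function $\tilde m$ on $\mathbb R^2$, with its support enlarged by $O(1)$. The first bound is then immediate. For the second, use $|\by|$ and $|j-\by|$ as coordinates. This map is at most two-to-one. Its Jacobian is the sine of an angle in a triangle with sides $|\by|$, $|j-\by|$, $|j|$, and these triangles are uniformly nondegenerate. For the third, the decay of the Bessel function $J_0$ gives $|\mathcal F\tilde m(\bx)|\lesssim L(1+L|\bx|)^{-1/2}$, so $\|\mathcal F\tilde m\|_6\lesssim L^{2/3}$. Plancherel's identity gives $\|\mathcal F\tilde m\|_2\lesssim L^{1/2}$. Hence
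\[
\|\tilde m*\tilde m*\tilde m\|_\infty\lesssim\|\mathcal F\tilde m\|_3^3\le\|\mathcal F\tilde m\|_2^{3/2}\|\mathcal F\tilde m\|_6^{3/2}\lesssim L^{7/4}.
\]

Now let $W(L)=L^2\max_j[f](j)/m(j)$, with the maximum taken over the support of $m$. Since $[f]$ vanishes near and beyond the edge of this support, $W$ is continuous for $L\ge L_0$, where $L_0$ is a large constant. Clearly $W(L)\lesssim\veps L^{7/2}$. On the other hand, $W(L)\le1$ implies $\veps\lesssim\|f\|_\infty\lesssim1/L$. As $\veps>0$, there is a smallest $L\ge L_0$ such that
\[
\max\{W(L),\,|\omega_0|L^2\}=1 .
\]
We fix this $L$ and set $\lambda=L^{-2}$. Then
\begin{equation}\label{scale}
[f]\le\lambda m,\qquad |\omega_0|\le\lambda,\qquad \veps^2\lesssim\lambda,\qquad L\ge c\,\delta^{-2/7}.
\end{equation}

The map $V\mapsto T(D)g(\br(D)f+V)$ is a contraction on a small ball of $L^\infty$. It is also a contraction on a small ball in the stronger norm $\|[V]\|_1$, since $\|[f]\|_1\lesssim1/L$. By uniqueness of the fixed point, $[V]$ is summable and $\|[U]\|_1\lesssim1/L$. Let $\Gamma=[U]*[U]+[U]*[U]*[U]$. Then $\|\Gamma\|_1\lesssim\lambda$, and
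\[
[g(U)]+[V]\lesssim\Gamma,\qquad [U]\lesssim\lambda m+\Gamma,\qquad
\Gamma\lesssim\lambda^2\,m*m+\lambda\,m*\Gamma+\Gamma*\Gamma .
\]
Convolving the last inequality with $m$ gives $\|\Gamma*m\|_\infty\lesssim\lambda^2L^{7/4}+L^{-1}\|\Gamma*m\|_\infty$. We absorb the last term and insert the result back. This yields
\begin{equation}\label{Gam}
\|\Gamma*m\|_\infty\lesssim\lambda L^{-1/4},\qquad \Gamma(j)\lesssim\lambda^2\ \text{ for }\ell(j)\le L/4 .
\end{equation}

If $\ell(j)$ exceeds a large constant, the multiplier $1/\omega$, localized to the $j$th frequency box, has a kernel with $L^1$ norm $O(\lambda^{-1}\ell(j)^{-2})$. Thus \eqref{split} and \eqref{Gam} improve the first bound in \eqref{scale} to
\begin{equation}\label{impr}
[f](j)\lesssim\lambda\,(1+\ell(j))^{-2}.
\end{equation}
This has two consequences. First,
\begin{equation}\label{peak}
\text{if }W(L)=1,\text{ then }[f](j)\ge c\lambda\text{ for some }j\text{ with }\ell(j)\le C .
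\end{equation}
Second, $[(\br(D)-\br(1))f]\lesssim L^{-1}(1+\ell)[f]\lesssim\lambda L^{-1/2}m$. Therefore
\begin{equation}\label{Uprime}
U=\br(1)f+U',\qquad [U']\lesssim\lambda L^{-1/2}m+\Gamma .
\end{equation}

\subsection{Reduction to a self-adjoint operator}

Let $P$ be the Fourier projection in $L^2$ onto $|k-1|\le4d_0$. For $\phi,\psi$ in its range, put $\|\phi\|_\lambda^2=\|(D-1)\phi\|_2^2+\lambda\|\phi\|_2^2$. We have
\[
|\ip{F\phi,\psi}|\lesssim\sum_{i,j}[F](j-i)\,\|\phi_i\|_2\|\psi_j\|_2 .
\]
The Cauchy--Schwarz inequality with the weights $m(j)/m(i)$ and $m(i)/m(j)$ then gives
\[
|\ip{F\phi,\psi}|\lesssim\sup_{\ell(j)\le0.3L}([F]*m)(j)\ \big\|\ip{L(D-1)}^{3/4}\phi\big\|_2\,\big\|\ip{L(D-1)}^{3/4}\psi\big\|_2 .
\]
For $F=f$, the supremum is $O(\lambda)$ by \eqref{conv} and \eqref{scale}. Since $3/4<1$, for every $\theta>0$ we get
\begin{equation}\label{f1}
|\ip{f\phi,\phi}|\le\theta\|(D-1)\phi\|_2^2+C_\theta\lambda\|\phi\|_2^2 .
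\end{equation}
Let $\eta=L^{-1/8}$. If $F$ is a component of $U'$ or a quadratic monomial in $U$, then \eqref{Gam} and \eqref{Uprime} give
\begin{equation}\label{f2}
|\ip{F\phi,\psi}|\lesssim\eta^2\|\phi\|_\lambda\|\psi\|_\lambda,\qquad\text{and in particular}\qquad\|U\phi\|_2\lesssim\eta\|\phi\|_\lambda .
\end{equation}

We apply these bounds to the two operators
\[
\cL_n=M(D)+\bc\,{\bf g}_n^T,\qquad {\bf g}_1=(\beta U_1+U_2+U_1U_2,\ U_1)^T,\qquad {\bf g}_2=\nabla g(U).
\]
Here $\cL_2=\cL$, while $\cL_1U=0$ because ${\bf g}_1\cdot U=g(U)$. For $n=1,2$,
\[
{\bf g}_n\cdot\br(1)=n\,g_2(\br(1))\,f+F,
\]
where $F$ is a linear combination of the terms covered by \eqref{f2}.

Decompose a perturbation as $\Phi=\br(D)\phi+\Phi_s$ with $\phi=P\br^*(D)\cdot\Phi$. We use the uniformly equivalent Hilbert norm $(\|\phi\|_2^2+\|\Phi_s\|_2^2)^{1/2}$. Then $M(D)=\omega(D)\oplus M_s$, where $(z-M_s)^{-1}$ is uniformly bounded for $z\ge0$. Define
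\[
S_n=\omega(D)+n\nu_0\,PfP,\qquad \nu_0=\zeta(1)\,g_2(\br(1)),\qquad \Lambda=\big((D-1)^2+\lambda\big)^{1/2}\oplus I .
\]
The operators $S_n$ are self-adjoint on the range of $P$, and $|\nu_0|\ge c$ because $\xi\ne0$. We claim that
\begin{equation}\label{err}
\cL_n=(S_n\oplus M_s)+E_n,\qquad \|\Lambda^{-1}E_n\Lambda^{-1}\|\lesssim\eta .
\end{equation}
In the critical block, the potential term is $\ip{{\bf g}_n\cdot\br(D)\phi,\zeta(D)\psi}$. Since $|{\bf g}_n|\lesssim|U|$, replacing $\br(D)$ by $\br(1)$ costs at most $C\|(D-1)\phi\|_2\|U\zeta(D)\psi\|_2\lesssim\eta\|\phi\|_\lambda\|\psi\|_\lambda$. Replacing $\zeta(D)$ by $\zeta(1)$ costs the same, and $F$ is controlled by \eqref{f2}. The off-diagonal blocks are controlled by the second bound in \eqref{f2}. The remaining block is $O(\veps)$. This proves \eqref{err}.

Let $s_n$ be the top of the spectrum of $S_n$. By \eqref{f1}, $-S_n\ge c(D-1)^2-C\lambda$, and so $s_n\le C\lambda$. Fix $\theta>0$ and let $z\ge\max\{0,s_n+\theta\lambda\}$. A convex combination of the last operator inequality with $z-S_n\ge\theta\lambda$ gives $z-S_n\ge c_\theta((D-1)^2+\lambda)$. By \eqref{err} and a Neumann series, $z-\cL_n$ is invertible for small $\delta$, and
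\begin{equation}\label{res}
\big\|(z-\cL_n)^{-1}-(z-S_n)^{-1}\oplus(z-M_s)^{-1}\big\|\le C_\theta\,\eta/\lambda .
\end{equation}

\subsection{Resonant growth}

Next, we show that $s_2\ge c\lambda$ by combining three lower bounds. First, let the Fourier support of $\phi$ shrink to a point of the unit circle. Then $\ip{f\phi,\phi}=0$, since $f$ has no frequencies near zero. Hence
\begin{equation}\label{lb1}
s_2\ge\omega_0 .
\end{equation}

The second bound uses the pattern itself, as in the finite-dimensional argument of \cite{IG}. We first adapt Shnol's cutoff argument to show that $\cL_1$ is not invertible on $L^2$. Put $J_1=J+\bc\,{\bf g}_1^T$, so that $U=G(D)J_1U$. Let $\varpi(\bx)=\ip{\tau\bx}^{-1-\gm/2}$ with $\tau>0$ small. Then $0\ne\varpi U\in L^2$. Moreover, $(I-G(D)J_1)\varpi U$ is obtained from $\varpi U$ by an integral operator with kernel bounded by
\[
C\,|\check G(\bx-\by)|\,\big|\varpi(\bx)/\varpi(\by)-1\big|,
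\]
where $\check G$ is the kernel of $G(D)$.

Where $\ip{\tau\by}\le2\ip{\tau\bx}$, the last factor is $O(\min\{1,\tau|\bx-\by|\})$. The norm of this part tends to zero with $\tau$, by Young's inequality and dominated convergence. Elsewhere $|\by|\ge\max\{2|\bx|,1/\tau\}$, and the kernel is $O(|\by|^{-2-\gm}(\tau|\by|)^{1+\gm/2}\varpi(\bx))$. This part has Hilbert--Schmidt norm $O(\tau^\gm)$. Thus $I-G(D)J_1$ is not bounded below. If $\cL_1$ were invertible, it would have the bounded left inverse $I-\cL_1^{-1}J_1$, which is a contradiction.

So $z=0$ is not allowed in \eqref{res} for $n=1$, which means that $s_1>-\theta\lambda$. Since $2S_1=S_2+\omega(D)$, we obtain, for any fixed $\theta$ and small $\delta$,
\begin{equation}\label{lb2}
s_2\ge-\omega_0-2\theta\lambda .
\end{equation}

For the third bound, assume $W(L)=1$. We test $S_2$ with two long beams that cross where the pattern couples them. Take $j$ from \eqref{peak} and write $j/L=\bk_2-\bk_1$ with unit vectors $\bk_1,\bk_2$. Their angle is close to $\pi/3$. Let $\bn_1,\bn_2$ be unit normals to them. Choose a real even Schwartz function $\Psi$ on $\mathbb R$ with $\Psi(0)=1$, whose Fourier transform is compactly supported and is a nonzero constant on $[-2,2]$. Then the Fourier transform of $\Omega(\bx)=\Psi(\bn_1\cdot\bx)\Psi(\bn_2\cdot\bx)$ is a nonzero constant on the support of $\vartheta$. Hence there is a point $\by$ with
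\[
\Big|\int f(\bx)\,e^{-ij\cdot\bx/L}\,\Omega\Big(\frac{\bx-\by}L\Big)d\bx\Big|\ge cL^2[f](j)\ge c_0>0 .
\]
For a large constant $R$, define
\[
\phi^{(n)}(\bx)=e^{i\bk_n\cdot\bx}\,\Psi\Big(\frac{\bn_n\cdot(\bx-\by)}L\Big)\,\Psi\Big(\frac{\bk_n\cdot(\bx-\by)}{RL}\Big),\qquad n=1,2 .
\]
Then $\ip{f\phi^{(1)},\phi^{(2)}}$ is the above integral with $\Omega$ replaced by a window $\Omega_R$. As $R\to\infty$, $\Omega_R\to\Omega$ in $L^1$, and the Fourier supports stay in a fixed ball. Thus only boundedly many pieces $f_i$ contribute to the difference of the two integrals. By \eqref{scale}, this difference is $O(\|\Omega_R-\Omega\|_1)$. For large $R$, therefore, $|\ip{f\phi^{(1)},\phi^{(2)}}|\ge c_0/2$.

As before, $\ip{f\phi^{(n)},\phi^{(n)}}=0$. Furthermore $\|\phi^{(n)}\|_2^2\lesssim RL^2$. Once $L\ge R$, we have $|k-1|\lesssim1/(RL)$ on the Fourier support of $\phi^{(n)}$, so $\|(D-1)\phi^{(n)}\|_2^2\lesssim1/R$. For $\phi=\phi^{(1)}+e^{i\varphi}\phi^{(2)}$ with a suitable phase $\varphi$, it follows that
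\[
\ip{(S_2-\omega_0)\phi,\phi}\ge2|\nu_0|c_0-C/R .
\]
Fixing $R$ large enough, we find a constant $c_1\in(0,1]$ such that
\begin{equation}\label{lb3}
s_2\ge\omega_0+c_1\lambda\qquad\text{if }W(L)=1 .
\end{equation}

If $|\omega_0|\le c_1\lambda/2$, then $W(L)=1$ by the choice of $L$, and \eqref{lb3} applies. Otherwise we use \eqref{lb1} or \eqref{lb2}, with $\theta=c_1/8$. In all cases,
\begin{equation}\label{lb}
s_2\ge c_1\lambda/4 .
\end{equation}

\subsection{Instability of the pattern}

Since $\cL$ is not self-adjoint, some care is needed to transfer \eqref{lb} to it. Let
\[
K=s_2(2s_2-\cL)^{-1},\qquad K_0=s_2(2s_2-S_2)^{-1}\oplus0 .
\]
Then $K_0$ is self-adjoint and nonnegative, $\|K_0\|=1$, and $\|K-K_0\|\le C\eta$ by \eqref{res}. Let $N=\lfloor c_2/\eta\rfloor$ with a small constant $c_2$. By \eqref{scale}, $N\ge c\,\delta^{-1/28}$. We have
\[
\|K^N\|\ge1-\big((1+C\eta)^N-1\big)\ge\tfrac12 .
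\]
On the other hand, the Laplace transform formula for powers of the resolvent gives $\|K^N\|\lesssim2^{-N}\Amp(U)$. Therefore $\Amp(U)\ge c\,2^N\ge\exp(\delta^{-1/30})$ for small $\delta$.

Suppose now that $U$ has two independent periods of length at most $\Pi=\exp(\delta^{-1/30})$. All operators above commute with these translations. We restrict them to a Bloch fiber on which $\|K_0\|\ge1-\eta$ and $\|K-K_0\|\le C\eta$. Then $\tr K_0^N\ge1/2$.

Distinct points of the dual lattice are at least $c/\Pi$ apart, so $K_0$ has rank $O(\Pi^2)$. Also, $K$ is $G(D)$ times a uniformly bounded operator. For a fixed integer $n>2/\gm$, the Schatten norms therefore satisfy $\|K\|_n^n+\|K_0\|_n^n\lesssim\Pi^2$. Telescoping and H\"older's inequality for Schatten norms give
\[
|\tr K^N-\tr K_0^N|\le CN\eta\,\max\big\{\|K\|_{N-1}^{N-1},\,\|K_0\|_{N-1}^{N-1}\big\}.
\]
Corresponding singular values of $K$ and $K_0$ differ by at most $C\eta$. Those for which the value for $K_0$ is at least $1/4$ contribute $O(\tr K_0^N)$ to the maximum. The others are at most $1/2$, and they contribute $O(2^{-N}\Pi^2)=o(1)$. Hence $|\tr K^N|\ge1/4$ if $c_2$ is small.

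Let $\varrho$ be the spectral radius of $K$ on this fiber. By Lidskii's theorem, $\tr K^N$ is the sum of the $N$th powers of the eigenvalues. By Weyl's inequality, the sum of the $n$th powers of their moduli is at most $\|K\|_n^n$; see \cite{Simon} for both facts. Thus $1/4\le C\varrho^{N-n}\Pi^2$, which forces $\varrho\ge2/3$ for small $\delta$. So $\cL$ has a Bloch eigenvalue $z$ with $|2s_2-z|\le3s_2/2$, and hence $\re z\ge s_2/2$. Together with \eqref{scale} and \eqref{lb}, this proves the following result.

\begin{theorem}\label{T2}
Let $\gm_1,\gm_2\in(0,2]$, and fix a Turing point with $\xi\neq0$, that is, any Turing point other than \eqref{star}. There are $c,\delta_0>0$ and a neighborhood of this point with the following property. For $(a,b)$ in the neighborhood, every pattern with $\delta=\|U\|_\infty+|a-a_{\rm cr}(b)|\le\delta_0$ satisfies
\[
\Amp(U)\ge\exp(\delta^{-1/30}).
\]
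If $U$ has two independent periods of length at most $\exp(\delta^{-1/30})$, then it is spectrally unstable, with growth rate at least $c\,(\|U\|_\infty^2+|a-a_{\rm cr}(b)|)$.
\end{theorem}

\section{Pattern selection with normal diffusion and superdiffusion}\label{s5}

We can now locate all stable onsets. If $a<a_{\rm cr}$, then $I-GJ$ is invertible in the Wiener algebra, and there are no small patterns for nearby parameters. If $a>a_{\rm cr}$, then $e^{tM(D)}$ is unbounded in time. For each fixed $t$ it is the strong limit of $e^{t\cL}$ along any sequence of patterns that shrink to zero at $(a,b)$, so $\Amp(U_n)\to\infty$. Theorem \ref{T2} excludes every Turing point other than \eqref{star}. Finally, if \eqref{adm} holds, Theorem \ref{T1} gives uniformly stable stripes at \eqref{star}, for example with $\mu=1$, $\nu=0$ and small $Q>0$. We arrive at our main result.

\begin{theorem}\label{T3}
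Let $\kappa_1,\kappa_2>0$ and $\gm_1,\gm_2\in(0,2]$. The system \eqref{SNG} has a stable onset if and only if \eqref{adm} holds. In that case the stable onset is unique and is given by \eqref{star}. In particular, there are diffusion coefficients that admit a stable onset if and only if $\gm_1/\gm_2>3/4$.
\end{theorem}

By Theorem \ref{T2}, the same Turing points are excluded even if $\Amp(U_n)$ is allowed to grow like any power of $1/\delta_n$.

Theorem \ref{T1} describes the selection near the stable onset. The stable hexagons are of type $H_0$ (spots, $\rho>0$) for $b<b_*$, and of type $H_\pi$ (gaps, $\rho<0$) for $b>b_*$. For $\nu>0$ and fixed $\mu$, the last inequality in \eqref{stripe} is least restrictive as $Q\downarrow0$. Hence some stripe is stable if
\begin{equation}\label{best}
\mu>\frac{12\nu^2}{(3-\chi^2)^2}=\frac{4\nu^2}{3}\Big(\frac{8\sigma+4}{8\sigma+1}\Big)^2,
\end{equation}
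and stripes of every offset are unstable if this inequality is strictly reversed. The right-hand side is less than $16\nu^2/3$, so there is always a range in which both stripes and spots are stable.

\subsection{Same diffusion power $\gm_1=\gm_2$}

In this case, which includes normal diffusion, a stable onset exists exactly when $\kappa_2>7\kappa_1$. It is located at $b_*=\frac13\sqrt{\kappa_2/\kappa_1}$ and $a_*=\frac79b_*$.

In our scaling, the three-mode conditions of \cite{KZF} become $\mu>4\nu^2/3$ for stripes and $\mu<16\nu^2/3$ for hexagons. They correspond to setting all offsets to zero in \eqref{B}. The condition for hexagons remains valid on the whole plane. For stripes with $\nu>0$, however, \eqref{best} requires $\mu>64\nu^2/27$, which is larger by the factor $16/9$. In between, the stripes are destabilized by resonant modes that lie slightly off the critical circle.

\subsection{Different diffusion powers $\gm_1\ne\gm_2$}

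If $\gm_1/\gm_2\le3/4$, the Turing space is still nonempty for large $\kappa_2$, but \eqref{star} is never admissible. Theorem \ref{T2} then applies along the entire Turing threshold. The critical ratio $3/4$ is attained within the range $\gm_1,\gm_2\in(1,2]$ considered in \cite{KZF}.

If $\gm_1/\gm_2>3/4$, formula \eqref{star} locates the transition from spots to stripes and gaps. For example, $\gm_1=2$, $\gm_2=1.5$, $\kappa_1=0.01$ and $\kappa_2=1$ give $b_*\approx1.87$. This is consistent with the simulations of \cite{KZF}, which place $b=1.8$ near the boundary between spots and mixed patterns.

For $\sigma>3/4$ and $\sigma\ne1$, condition \eqref{adm} can hold with $\kappa_1\ge\kappa_2$. For any given ratio $\kappa_1/\kappa_2$, it suffices to take both coefficients small if $\sigma<1$, or large if $\sigma>1$. Thus the requirement $\kappa_1<\kappa_2$ in \cite{KZF} is specific to equal powers. Linear instabilities of this kind are known in other models \cite{GMV,RGSS}. Here they are shown to produce patterns that are stable on the whole plane.

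\section{Conclusions}\label{s6}

We determined where uniformly stable patterns emerge from the homogeneous state of the planar Schnakenberg equations, for all diffusion powers. There is at most one such point, and it requires $\gm_1/\gm_2>3/4$. Near this point, the scaled stability conditions for stripes and hexagons are explicit, and they depend on the diffusion powers only through their ratio. Near every other Turing point, all small patterns strongly amplify some perturbation, whatever their shape.

Our results concern linear stability and small amplitudes, and they do not exclude stable patterns of finite amplitude. For nonperiodic patterns, and for periods longer than $\exp(\delta^{-1/30})$, we proved the amplification bound but not the existence of unstable spectrum. We did not try to optimize the exponent $1/30$.

\end{document}
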